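# Pluri-Hodge Groups of Hyper-Kähler Manifolds, Cyclic Words and Rozansky–Witten Hilbert Spaces

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper has three parts, all directed at one question. Let $X$ be a compact irreducible hyper-Kähler manifold of complex dimension $2n$. Rozansky and Witten [RW] attach to a surface of genus $g$ the space
$$\mathcal H_g(X)=\bigoplus_{q,p_1,\dots,p_g}H^q(X,\Omega_X^{p_1}\otimes\dots\otimes\Omega_X^{p_g}).$$
Thompson [T] called the summands pluri-Hodge groups. He showed that they carry an action of $Sp(g)$ and that their dimensions determine the Chern numbers. The question is what these groups are. To know them for all $g$ is to know $H^q(X,E_\lambda)$ for every partition $\lambda$, where $E_\lambda$ is the tensor bundle associated with the irreducible representation $\lambda$ of the holonomy group.

The case $q=0$ is Bochner's principle. The case $n=1$ is a theorem of Narasimhan [T, Theorem 5.1]. For $g=1$ one has the Hodge numbers, found for Hilbert schemes and generalized Kummer varieties by Göttsche and Soergel [GS]. Later work treats single bundles, such as $\operatorname{End}T_X$ on the two classical types of fourfold [Ga, Bo]. The difficulty is that there are infinitely many $\lambda$, and Riemann–Roch does not say in which degrees their cohomology lies.

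The first part concerns an arbitrary $X$. Theorem 2.2 shows that finitely many conditions on $H^{2q}$ and $H^{2q+1}$ force $H^q(X,E_\lambda)$ to vanish for *every* $\lambda$ with more than $3q$ boxes. Theorem 2.3 is unconditional: if $n\ge2$, only finitely many $E_\lambda$ have non-zero $H^1$. So on a hyper-Kähler fourfold almost all tensor bundles have cohomology in the middle degree only. Both proofs use the action of the Atiyah class on all bundles, as developed by Kapranov [Ka] and Roberts and Willerton [RoW]. It plays the role that the Casimir element has in Wigner's lemma.

The second part concerns the two infinite series, the manifolds of $K3^{[n]}$ type and of generalized Kummer type. The main result, Theorem 4.2, is that
$$\bigoplus_\lambda H^q(X,E_\lambda)\otimes\mathbb S_\lambda U\;\cong\;\mathcal P^q(U)\qquad\text{whenever } n\ge 8q+5 .$$
Here $U=\mathbb C^n$, $\mathbb S_\lambda$ is the Schur functor, and $\mathcal P$ is an explicit free graded-commutative algebra on cyclic words in $U$. The sum is over all $\lambda$, and the range does not depend on $\lambda$. In particular the group vanishes for $|\lambda|>3q$. The preparatory calculation for small $\lambda$, in section 3, extends a method of Addington [Ad] and Meachan [Me].

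The third part returns to Rozansky–Witten theory. Theorem 5.1 gives the degree $q$ part of $\mathcal H_g(X)$ as a representation of $Sp(g)$, in the same range and for every genus. For $K3^{[n]}$ type, the odd half of the pluri-Hodge groups, which Thompson observed that graphs cannot reach, is zero in this range.

The degrees near the middle are not determined here. A linear restriction on $q$ is unavoidable, since the formula fails for $K3^{[n]}$ type when $n/2<q\le n$. No claim is made that the constant $8$ is the best one.

## 1. Symplectic Representations and Cyclic Words

### 1.1 Size and Height

Let $V$ be a complex symplectic vector space of dimension $2n$. Put $G=Sp(V)$ and $\mathfrak g=\operatorname{Sym}^2V$. The irreducible representations $V_\lambda$ are indexed by partitions with at most $n$ rows. We call the number of boxes $|\lambda|$ the *size* of $V_\lambda$.

Fix a Lagrangian splitting $V=U\oplus U'$. The element of $\mathfrak g$ equal to $1$ on $U$ and $-1$ on $U'$ acts on every representation, and we call its eigenvalues *heights*. Thus $\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak{gl}(U)\oplus\mathfrak g_2$, with $\mathfrak g_2=\operatorname{Sym}^2U$. The following facts are classical, see [Ho].

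**(R1)** The heights in $V_\lambda$ lie between $-|\lambda|$ and $|\lambda|$. The vectors killed by $\mathfrak g_{\pm2}$ are those of height $\pm|\lambda|$. Those of height $|\lambda|$ form $\mathbb S_\lambda U$, and $\mathfrak g_{-2}V_\lambda$ is the sum of all the other height spaces.

**(R2)** The constituents of $\mathfrak g\otimes V_\nu$ have size $|\nu|$ or $|\nu|\pm2$. The constituents of $\operatorname{End}V_\lambda$ have even size.

**(R3)** The polynomial functions on $\operatorname{Hom}(U,V)$ are the tensor product of the invariants and the harmonics:
$$\operatorname{Sym}(V^*\otimes U)=\operatorname{Sym}(\Lambda^2U)\otimes\bigoplus_\nu V_\nu^*\otimes\mathbb S_\nu U .$$

### 1.2 The Algebra of Cyclic Words

From now on $\operatorname{Sym}$ is taken in the graded sense, so that it is exterior on elements of odd degree. The *weight* of a polynomial representation of $GL(U)$ is its degree of homogeneity in $U$.

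**Definition 1.1** Let $C_k(U)$ be the quotient of $U^{\otimes k}$ by the relations
$$u_1\otimes u_2\otimes\dots\otimes u_k=(-1)^{k-1}u_2\otimes\dots\otimes u_k\otimes u_1 .$$

For example $C_1=U$, $C_2=\Lambda^2U$, $C_3=\operatorname{Sym}^3U\oplus\Lambda^3U$ and $C_4=\mathbb S_{(3,1)}U\oplus\mathbb S_{(2,2)}U\oplus\Lambda^4U$.

**Definition 1.2** Let $(b_0,\dots,b_4)$ be $(1,0,22,0,1)$ in the K3 case and $(1,4,6,4,1)$ in the Kummer case. For $q\ge1$ set
$$\mathcal G^q=\bigoplus_{k\ge1,\;i+k=q+2}C_k(U)^{\oplus b_i},$$
with two changes: one copy of $U$ is removed from $\mathcal G^1$, and one trivial representation is added to $\mathcal G^2$. Place $\mathcal G^q$ in degree $q$ and let
$$\mathcal P(U)=\operatorname{Sym}\Big(\bigoplus_{q\ge1}\mathcal G^q\Big),\qquad \mathcal P^q(U)=\bigoplus_\lambda(\mathbb S_\lambda U)^{\oplus d^q_\lambda}.$$

The construction is functorial in $U$, so the numbers $d^q_\lambda$ do not depend on $n$. Let $e_1,\dots,e_n$ be a basis of $U$.

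**Lemma 1.1**

1. $d^q_\lambda=0$ if $|\lambda|>3q$. In the K3 case, $d^q_\lambda=0$ also if $q+|\lambda|$ is odd.
2. Let $\theta:\operatorname{Sym}^3U\to\mathcal P^1$ be an equivariant injection. Let $y^{ab}\in\mathcal P$, for $a\le b$, have weight $k$, where $k+2<n$. If $\sum_{a\le b}\theta(e_ae_be_c)\,y^{ab}=0$ for every $c$, then all the $y^{ab}$ vanish.

**Proof:** A generator of degree $q$ has weight at most $q+2\le3q$. In the K3 case its weight has the parity of $q$. This gives (1).

For (2), complete the $\theta(e_ae_be_c)$ to a set of free generators which are eigenvectors of the diagonal torus of $GL(U)$. All their multidegrees are non-negative. The equations are homogeneous, so we may suppose that $y^{ab}$ has multidegree $\mu-\epsilon_a-\epsilon_b$ for a single $\mu\in\mathbb N^n$ with $|\mu|=k+2$.

Choose $c$ with $\mu_c=0$. The elements $\theta(e_ae_be_c)$, $a\le b$, are then distinct free generators, and none of them occurs in any of the $y$'s. The equation for this $c$ gives $y^{ab}=0$. $\square$

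## 2. Hyper-Kähler Manifolds

In this section $X$ is any compact irreducible hyper-Kähler manifold of dimension $2n$. A representation $M$ of $G$ gives a holomorphic bundle $E_M$, with $E_V=T_X\cong\Omega^1_X$. Write $E_\lambda$ for $E_{V_\lambda}$, and let $\bar\sigma$ generate $H^2(X,\mathcal O_X)$. These bundles are hyperholomorphic, so the following results of Verbitsky apply.

**(V1)** For $q\le n$, multiplication by $\bar\sigma^{n-q}$ is an isomorphism $H^q(X,E_M)\to H^{2n-q}(X,E_M)$ [V1, Theorem 4.2.A].

**(V2)** The dimension of $H^q(X,E_M)$ is a deformation invariant. Indeed it is constant along twistor lines [V1, §8], and deformation equivalent manifolds are joined by a chain of twistor lines [V2].

### 2.1 The Algebra of All Tensor Cohomology

**Definition 2.1** Let
$$A=H^*(X,E_{\mathbb C[G]})=\bigoplus_\nu H^*(X,E_\nu)\otimes V_\nu^* .$$
This is a graded-commutative algebra on which $G$ acts. We have $H^q(X,E_M)=(A^q\otimes M)^G$, compatibly with cup products. Since $V_\nu^*\cong V_\nu$, the subalgebra killed by $\mathfrak g_2$ is
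$$A_+=\bigoplus_\nu H^*(X,E_\nu)\otimes\mathbb S_\nu U .$$
On $A_+$, size, height and weight coincide.

The Atiyah class of $X$ lies in $H^1(X,\operatorname{Sym}^3T_X)$ [Ka], so it is a $G$-map
$$\alpha:\operatorname{Sym}^3V\to A^1 .$$
The Chern classes are polynomials in $\alpha$, and $\chi(\mathcal O_X)=n+1$. Hence $\alpha$ is non-zero, and therefore injective. Let $x_i$ and $x^i$ be dual bases of $\mathfrak g$ for the Killing form.

**Proposition 2.1** For all $v\in V$ and $u\in(A\otimes M)^G$,
$$\sum_i\big(\alpha(vx_i)\otimes x^i\big)\,u=0. \tag{2.1}$$
Equivalently, $\sum_i\alpha(vx_i)\,(x^ia)=0$ for all $a\in A$.

**Proof:** Represent $u$ by a $\bar\partial$-closed form with values in $E_M$. Up to a non-zero constant, the left side of (2.1) is the class of the curvature of $E_M$ applied to $u$, regarded as a form with values in $\Omega^1_X\otimes E_M$. That form is $\bar\partial(\nabla^{1,0}u)$, which is exact. The invariance of $u$ moves the action of $x^i$ from $M$ to $A$, and this gives the second statement. $\square$

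### 2.2 A Vanishing Criterion

The idea is to multiply a class by a dual class. However large $\lambda$ is, the product has a non-zero trace. A gap in the sizes which occur in $A^{2q}$ then separates the small components of the product from the large ones, about which nothing need be known.

**Theorem 2.2** Let $q\le n$, and suppose that

**(a)** $H^{2q}(X,E_\nu)=0$ when $|\nu|$ is $6q+2$ or $6q+4$;

**(b)** if $y^{ab}\in A_+^{2q}$ have weight $k\le6q$ and $\sum_{a\le b}\alpha(e_ae_be_c)\,y^{ab}=0$ for all $c$, then all the $y^{ab}$ vanish.

Then $H^q(X,E_\lambda)=0$ for every $\lambda$ with $|\lambda|>3q$.

**Proof:** Put $M=V_\lambda$ and let $0\ne u\in H^q(X,E_M)$. By (V1) and Serre duality there is $u'\in H^q(X,E_{M^*})$ which pairs non-trivially with $\bar\sigma^{n-q}u$. So
$$h=uu'\in(A^{2q}\otimes\operatorname{End}M)^G$$
has non-zero trace. By (2.1), for every $c$,
$$\sum_i\alpha(e_cx_i)\;x^i\circ h=0, \tag{2.2}$$
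where $\circ$ is composition in $\operatorname{End}M$.

Write $h=\sum_s h_s$ according to the sizes $s$ of the constituents of $\operatorname{End}M$. Only even $s$ occur, and $h_0\ne0$. Let $k$ be the largest integer $\le6q$ with $h_k\ne0$. By this choice and by (a),
$$h_{k+2}=h_{k+4}=0 .$$
Let $y$ be the component of $h_k$ which has height $-k$ in $\operatorname{End}M$. A non-zero invariant in $V_\nu^*\otimes V_\nu$ has a non-zero component in each height occurring in $V_\nu$, so $y\neq0$. By invariance the coefficients of $y$ in $A^{2q}$ have size $k$ and height $k$. They therefore lie in $A_+^{2q}$ and have weight $k$.

Now take the component of (2.2) of size $k+2$ and height $-k-2$ in $\operatorname{End}M$. Composition $\mathfrak g\otimes\operatorname{End}M\to\operatorname{End}M$ is a $G$-map. By (R2), only $h_k$, $h_{k+2}$ and $h_{k+4}$ can contribute, and the last two vanish. From $h_k$, the height $-k-2$ is reached only by composing $y$ with $\mathfrak g_{-2}$, and such a composite has size exactly $k+2$ by (R1) and (R2). Let $x^{ab}$ be the basis of $\mathfrak g_{-2}$ dual to the $e_ae_b$. We obtain
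$$\sum_{a\le b}\alpha(e_ae_be_c)\;x^{ab}\circ y=0\qquad\text{for all }c .$$
Applying (b) to each matrix entry gives $x^{ab}\circ y=0$.

Since $y$ has size $k$ and height $-k$, it commutes with $\mathfrak g_{-2}$. So $y\circ x^{ab}=0$ as well. By (R1), the image of $y$ lies in the part of $M$ of height $-|\lambda|$, and $y$ kills every height other than $|\lambda|$. As $y$ is non-zero and lowers height by $k$, we conclude that $2|\lambda|=k\le6q$. $\square$

### 2.3 The First Cohomology Group

When $q=1$, a Hodge index theorem can take the place of the hypotheses (a) and (b).

**Theorem 2.3** If $n\ge2$, then $H^1(X,E_\lambda)=0$ for all but finitely many $\lambda$.

**Proof:** Let $K\subset G$ be the compact holonomy group and $P\to X$ the holonomy bundle. Represent elements of $A^q$ by harmonic forms, viewed as $K$-finite horizontal $(0,q)$-forms on $P$.

Complex conjugation followed by the quaternion $J$ is an antilinear operator $\kappa$ on such forms. It commutes with $K$, with wedge products and with the Laplacian [V1, §4], and $\kappa^2=(-1)^q$. It therefore induces a ring automorphism of $A$. Call its fixed elements real. Scale $\bar\sigma$ so that pointwise it is $\sum_j\phi_j\wedge\kappa\phi_j$ for a unitary basis $\phi_j,\kappa\phi_j$. Define a $G$-invariant form on $A^2$ by
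$$ab\,\bar\sigma^{n-2}=Q(a,b)\,\bar\sigma^n .$$
Here $A^0=\mathbb C$ by Bochner's principle, and $A^{2n}=\mathbb C\bar\sigma^n$ by duality. The Hodge–Riemann relations [V1, Theorem 4.2] then say that $Q$ is Lorentzian on the real elements: it is positive on $\bar\sigma$ and negative definite on $\bar\sigma^\perp$.

For $a\in A^1$ the element $a\,\kappa a$ is real. Pointwise Gram–Schmidt shows that $Q(a\,\kappa a,\bar\sigma)>0$ if $a\neq0$, and that $Q(a\,\kappa a,b\,\kappa b)\ge0$. Equality in the latter holds only if $a$ and $b$ lie in one quaternionic line at every point of $P$. For $x\in\mathfrak g$ put
$$\gamma(x)=\sum_v\alpha(vx)\,\kappa(\alpha(vx)),$$
the sum being over a basis of $V$.

We claim that $Q(\gamma(x),\gamma(x))>0$ for $x\ne0$. If not, the forms $\alpha(vx)$, $v\in V$, span a space of dimension at most two at each point of $P$. The set of $x$ with this property is a Zariski closed cone. It is stable under $K$, hence under $G$. Being non-zero, it contains the minimal orbit, which consists of the squares $w^2$ with $w\in V$.

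The harmonic representative of $\alpha$ is the curvature tensor. At a point this is a quartic form $r$ on $V$, with $\alpha(vw^2)=r(v,w,w,\cdot)$. Thus the Hessian of $r$ has rank at most two at every $w$. A ternary form with vanishing Hessian determinant depends on only two variables [GN], so if $r\neq0$ a general plane section of $\{r=0\}$ consists of concurrent lines. By Bertini's theorem $r$ is a product of linear forms, any three of which are dependent.

All components of the curvature therefore lie pointwise in a plane of $(0,1)$-forms, and the product of any three is zero. As $2n\ge4$, all Chern numbers vanish. This contradicts $\chi(\mathcal O_X)=n+1$ and proves the claim. By compactness, $Q(\gamma(x),\gamma(x))\ge\delta\|x\|^4$ for some $\delta>0$.

Now let $a\in A^1$ be a highest weight vector of type $\lambda$, and put $h=a\,\kappa a$. Then $h$ is real and non-zero, and $Q(h,h)=0$ because $a^2=0$. Regard $\lambda$ as an element of the Cartan subalgebra, and let $e_\beta,f_\beta$ be dual root vectors for the positive roots $\beta$. The vector $a$ is killed by the $e_\beta$, and so $\kappa a$ is killed by the $f_\beta$. Proposition 2.1 for $a$, multiplied by $\kappa a$, reads
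$$\alpha(v\lambda)\,h+\sum_\beta\alpha(ve_\beta)\,f_\beta h=0 .$$
Multiply by $\kappa(\alpha(v\lambda))\,\bar\sigma^{n-2}$, sum over $v$, and use the invariance of $Q$. This gives
$$Q(\gamma(\lambda)-\ell(\lambda),h)=0,$$
where $\ell(\lambda)$ is the real part of $\sum_{v,\beta}f_\beta\big(\alpha(ve_\beta)\,\kappa(\alpha(v\lambda))\big)$. Note that $\ell$ is linear in $\lambda$.

In a Lorentzian space, a vector orthogonal to a non-zero null vector has non-positive square. But the square of $\gamma(\lambda)-\ell(\lambda)$ is at least $\delta\|\lambda\|^4-O(\|\lambda\|^3)$. Hence $\lambda$ is bounded. $\square$

**Corollary 2.3.1** On a compact irreducible hyper-Kähler fourfold, all but finitely many $E_\lambda$ have cohomology only in degree two. For these, $h^2(X,E_\lambda)=\chi(X,E_\lambda)$ is determined by the Chern numbers.

**Proof:** Combine the theorem with Bochner's principle and Serre duality. $\square$

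**Remark 2.1** Theorem 2.3 is false for $n=1$ [T, Theorem 5.1]. The corollary is the four-dimensional counterpart of that theorem, and a partial converse to [T, Theorem 3.3].

## 3. Hilbert Schemes of Points

This section supplies what is needed to check (a) and (b). Let $S$ be a projective K3 or abelian surface. All functors are derived, and Fourier–Mukai functors are applied with parameters without change of notation.

Let $\mathcal I$ be the ideal of the universal subscheme $Z_m\subset S\times S^{[m]}$. Let $\Xi\subset S^m\times S^{[m]}$ be the reduced fibre product over the symmetric product $S^{(m)}$, with projections $\pi$ to $S^m$ and $\rho$ to $S^{[m]}$. We use three known results.

**(H1)** $\Xi$ is irreducible and Gorenstein, and $\rho$ is finite and flat. The functor $\Phi=\pi_*\rho^*:D^b(S^{[m]})\to D^b_{\mathfrak S_m}(S^m)$ is an equivalence [BKR, Ha1]. So is the functor $(\rho_*\pi^*(-))^{\mathfrak S_m}$ in the other direction [Kr, Proposition 2.9].

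**(H2)** $\Phi$ carries $\mathcal I\subset\mathcal O$ to the inclusion of the ideal of $\bigcup_i\{x_i=y\}\subset S\times S^m$. This is Haiman's vanishing theorem [Ha2]; see [Sc, §1] for general surfaces.

**(H3)** The subschemes of length $k$ supported at a given point form a family of dimension $k-1$ [Br]. Consequently $S^{[m]}\times_{S^{(m)}}S^{[m]}$ has dimension $2m$.

### 3.1 The Incidence Ideal

On $S^m\times S^{[N]}$ let $\mathcal K_{m,N}=\mathcal I_1\otimes\dots\otimes\mathcal I_m$, where $\mathcal I_j$ is the universal ideal of $S^{[N]}$ pulled back by the $j$-th projection. The group $\mathfrak S_m$ acts by permuting the factors. On $S^{[m]}\times S^{[N]}$ let $\mathcal J$ be the ideal of the reduced locus $\{(\xi,\eta):\xi\cap\eta\ne\emptyset\}$.

**Proposition 3.1** Applied to the first factor, $\Phi$ carries $\mathcal J$ to $\mathcal K_{m,N}$. Applied to the second, it carries $\mathcal J$ to $\mathcal K_{N,m}$.

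**Proof:** By symmetry it is enough to prove the first statement. The inverse of $\Phi$ is its right adjoint,
$$\Phi^{-1}(\mathcal F)=\big(\rho_*(\pi^*\mathcal F\otimes\omega_\pi)\big)^{\mathfrak S_m},$$
where $\omega_\pi$ is a line bundle. By (H2), $\Phi^{-1}\mathcal O=\mathcal O$.

Fix $\eta\in S^{[N]}$. Its ideal $I_\eta$ has projective dimension one and is free away from $\eta$. So where exactly $k\ge1$ coordinates lie in the support of $\eta$, the complex $\pi^*(I_\eta^{\boxtimes m})$ has a free resolution of length $k$. By (H3) this locus has codimension at least $k+1$ in the Cohen–Macaulay variety $\Xi$. The complex therefore has positive depth at every scheme-theoretic point of the locus. It follows that the complex is a torsion-free sheaf, and that it injects into $\mathcal O_\Xi$.

The remaining operations in $\Phi^{-1}$ are exact. Thus $\Phi^{-1}\mathcal K_{m,N}\to\mathcal O$ restricts to an injection of sheaves over every $\eta$. Hence $\Phi^{-1}\mathcal K_{m,N}$ is the ideal of a subscheme $W$ which is flat over $S^{[N]}$.

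For a single point $y$, (H2) shows that $\Phi^{-1}(I_y^{\boxtimes m})$ is the ideal of the fibre of $Z_m\to S$ over $y$. Translating in local coordinates shows that $Z_m$ is analytically locally the product of this fibre with an open subset of $S$. So $Z_m\to S$ is flat with reduced fibres.

Now let $\eta$ consist of distinct points. Split $\xi$ according to its support. Near $\xi$, both $S^{[m]}$ and the local pieces of $\Xi$ become products, and the ideal of $W_\eta$ becomes an external product of unit ideals and of the radical ideals just described. Thus $W_\eta$ is the reduced locus of those $\xi$ which meet $\eta$.

By flatness, $W$ is reduced and is the closure of its part over reduced $\eta$. The incidence locus is also the closure of that part, being the image of $Z_m\times_SZ_N$, which is flat over $S^{[N]}$. So the two agree. $\square$

**Remark 3.1** For the affine plane, the corresponding identity of torus characters is a limiting form of Macdonald–Koornwinder duality [GHT].

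### 3.2 Tensor Powers of the Tangent Bundle

Put $Y=S^{[N]}$ and $\mathcal R=H^*(Y,\mathcal O_Y)$. Let $\mathcal T$ be the direct image on $Y$ of $R\mathcal Hom(\mathcal I,\mathcal I)$. The trace and the Kodaira–Spencer map give
$$\mathcal T\cong\big(H^*(S,\mathcal O_S)\otimes\mathcal O_Y\big)\oplus T_Y[-1]. \tag{3.1}$$
Writing $\mathcal K=\mathcal K_{m,N}$, the Künneth formula gives $\operatorname{Ext}^*(\mathcal K,\mathcal K)=H^*(Y,\mathcal T^{\otimes m})$.

For $w\in\mathfrak S_m$ let $\Gamma_w\subset S^m\times S^m$ be its graph, and set
$$\mathcal Z_m=\bigoplus_{w\in\mathfrak S_m}\operatorname{Ext}^*(\mathcal O_{\Gamma_1},\mathcal O_{\Gamma_w}).$$
Convolution with $\mathcal K$ turns an element of the $w$-summand into a map from $\mathcal K$ to a permuted copy of $\mathcal K$. The linearization identifies that copy with $\mathcal K$. We obtain maps
$$\psi_m:\mathcal R\otimes\mathcal Z_m\to H^*(Y,\mathcal T^{\otimes m}).$$
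They are $\mathfrak S_m$-equivariant, and they take external products to cup products.

**Proposition 3.2** The map $\psi_m$ is bijective in degrees less than $N$. Suppose moreover that $S$ is abelian, that $s:Y\to S$ is the summation map and that $L\in\operatorname{Pic}^0S$ is non-trivial. Then $H^j(Y,\mathcal T^{\otimes m}\otimes s^*L)=0$ for $j<N$.

**Proof:** Let $F:D^b(S^{[m]})\to D^b(Y)$ have kernel $\mathcal J$. Let $\mathcal J^R$ be the kernel of its right adjoint, and write $*$ for convolution. The adjunction holds at the level of kernels [CW], so the action of $\mathcal R$ on $\mathcal J$ gives a triangle
$$\mathcal R\otimes\mathcal O_\Delta\to\mathcal J^R*\mathcal J\to\mathcal C$$
on $S^{[m]}\times S^{[m]}$. For objects $\mathcal F,\mathcal F'$ on $S^{[m]}$, with or without parameters, the natural map
$$\mathcal R\otimes R\operatorname{Hom}(\mathcal F',\mathcal F)\to R\operatorname{Hom}(F\mathcal F',F\mathcal F) \tag{3.2}$$
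then has cone $R\operatorname{Hom}(\mathcal F',\mathcal C*\mathcal F)$.

First take $\mathcal F$ and $\mathcal F'$ to be the skyscraper sheaves at $\xi$ and $\xi'$. The cone is the derived fibre of $\mathcal C[-2m]$ at $(\xi,\xi')$. By the second half of Proposition 3.1, the target of (3.2) has cohomology
$$\big(\operatorname{Ext}^*_S(I_{\xi'},I_\xi)^{\otimes N}\big)^{\mathfrak S_N}.$$
If $\xi\ne\xi'$, the source is zero. Only $\operatorname{Ext}^1_S$ is then non-zero, so the target lies in degree $N$.

If $\xi=\xi'$, we use the following observation. For a connected graded-commutative algebra $E$, the homomorphism
$$\operatorname{Sym}(E^{>0})\to(E^{\otimes N})^{\mathfrak S_N},\qquad e\mapsto\sum 1\otimes\dots\otimes e\otimes\dots\otimes1, \tag{3.3}$$
is bijective in degrees $\le N$. Indeed, filtering the target by the number of factors of positive degree gives $\bigoplus_{k\le N}\operatorname{Sym}^k(E^{>0})$.

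Apply this to $H^*(S,\mathcal O_S)$, for which the target is $\mathcal R$, and to
$$E=\operatorname{Ext}^*_S(I_\xi,I_\xi)=H^*(S,\mathcal O_S)\oplus T_\xi[-1],$$
where $T_\xi$ is the tangent space of $S^{[m]}$. The latter algebra is graded-commutative because the trace is injective on $E^2$. Now (3.2) induces an algebra map $\mathcal R\otimes\Lambda T_\xi\to(E^{\otimes N})^{\mathfrak S_N}$. On $T_\xi$ it is the Kodaira–Spencer map of the family $I_\xi^{\boxtimes N}$, so it agrees with (3.3) on generators. It is therefore bijective in degrees $\le N$.

Every derived fibre of $\mathcal C[-2m]$ thus lies in degrees $\ge N$. So $\mathcal C[-2m]$ is locally a complex of free modules in degrees $\ge N$.

Next take $\mathcal F=\mathcal F'=\mathcal O_\Xi$, with parameter space $S^m$. By the first half of Proposition 3.1, $F\mathcal O_\Xi=\mathcal K$. The second equivalence in (H1) carries the induced object $\bigoplus_w\mathcal O_{\Gamma_w}$ to $\mathcal O_\Xi$. Frobenius reciprocity then gives $\operatorname{Ext}^*(\mathcal O_\Xi,\mathcal O_\Xi)=\mathcal Z_m$, and identifies (3.2) with $\psi_m$. The derived dual of $\mathcal O_\Xi$ is $\omega_\Xi[-2m]$, so the cone is
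$$R\Gamma\big(S^m\times S^{[m]}\times S^{[m]},\ \mathcal O_{\Xi_1}\otimes\omega_{\Xi_2}\otimes\mathcal C[-2m]\big),$$
where $\Xi_1$ and $\Xi_2$ are the two inverse images of $\Xi$.

These are Cohen–Macaulay of codimension $2m$, and by (H3) they meet in codimension $4m$. They are therefore Tor-independent, and $\mathcal O_{\Xi_1}\otimes\omega_{\Xi_2}$ is a sheaf. So the cone lies in degrees $\ge N$, which proves the first statement.

For the second, repeat the argument with $\mathcal J^R*(\mathcal J\otimes s^*L)$ in place of $\mathcal C$. Under $\Phi$, tensoring with $s^*L$ becomes tensoring with $L^{\boxtimes N}$. The fibres are now computed from $\operatorname{Ext}^*_S(I_{\xi'},I_\xi\otimes L)^{\otimes N}$, which lies in degree $N$ for all $\xi$ and $\xi'$. $\square$

**Proposition 3.3** Let $U[1]$ be $U$ placed in degree $-1$. As algebras with $GL(U)$-action,
$$\bigoplus_m\big(\mathcal Z_m\otimes U[1]^{\otimes m}\big)_{\mathfrak S_m}\cong\operatorname{Sym}\Big(\bigoplus_{k\ge1,\;i}C_k(U)^{\oplus b_i(S)}\Big),$$
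where the $(i,k)$-summand on the right has degree $i+k-2$.

**Proof:** By the Künneth formula, the $w$-summand of $\mathcal Z_m$ is a tensor product over the cycles of $w$. So the left side is free on the spaces
$$\big(\operatorname{Ext}^*(\mathcal O_{\Gamma_1},\mathcal O_{\Gamma_c})\otimes U[1]^{\otimes k}\big)_{\langle c\rangle},$$
where $c\in\mathfrak S_k$ is a $k$-cycle.

The intersection $\Gamma_1\cap\Gamma_c$ is defined in $S^k$ by $x_1=x_2,\ \dots,\ x_k=x_1$. The first $k-1$ conditions cut out the small diagonal transversally. The last contributes the derived self-intersection of the diagonal of $S\times S$, which is $\bigoplus_p\Omega_S^p[p]$. The derived dual of $\mathcal O_{\Gamma_1}$ is $\mathcal O_{\Gamma_1}[-2k]$, and $\Omega^p_S\cong\Omega^{2-p}_S$. So the Ext group has dimension $b_i(S)$ in degree $i+2k-2$.

The local Ext sheaves are exterior powers of the excess bundle $T_{S^k}/(1-c)T_{S^k}$, tensored with the determinant of the normal bundle of the small diagonal. The cycle $c$ acts trivially on the first. It acts trivially on the second because $\dim S$ is even. So $c$ acts trivially on the Ext group. Finally, the coinvariants of $c$ in $U[1]^{\otimes k}$ are $C_k(U)$ in degree $-k$. $\square$

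**Remark 3.2** The decomposition of $\mathcal Z_m$ by cycles is the one used for the Hochschild cohomology of symmetric quotients, see [BFK].

## 4. The Two Infinite Series

**Proposition 4.1** Let $X$ be $S^{[n]}$ for a projective K3 surface $S$, or the generalized Kummer variety $s^{-1}(0)\subset S^{[n+1]}$ of an abelian surface $S$. The algebras $A_+$ and $\mathcal P(U)$ become $GL(U)$-equivariantly isomorphic after one divides each by the elements with degree $+$ weight $\ge n$.

**Proof:** Work throughout modulo such elements. Let $Y$ be the Hilbert scheme in question, so that $N\ge n$. Tensor $\psi_m$ with $U[1]^{\otimes m}$, take coinvariants and sum over $m$. A class in $H^j(Y,\mathcal T^{\otimes m})$ acquires degree $j-m$ and weight $m$. Propositions 3.2 and 3.3, with (3.3) for $\mathcal R$, show that
$$H^*\big(Y,\operatorname{Sym}(\mathcal T[1]\otimes U)\big) \tag{4.1}$$
is free on $H^{>0}(S,\mathcal O_S)$ and on the spaces $C_k(U)^{\oplus b_i}$ in degree $i+k-2$.

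Put $B=H^*(X,\operatorname{Sym}(T_X\otimes U))$. In the K3 case, (3.1) identifies (4.1) with $B\otimes B'$, where
$$B'=\operatorname{Sym}\big(U[1]\oplus U[-1]\big).$$
In the Kummer case, use the étale covering $X\times S\to Y$ obtained from multiplication by $N$ on $S$. The direct image of its structure sheaf is the sum of the $s^*L$ with $L^{\otimes N}$ trivial. By the second part of Proposition 3.2, pulling back does not change (4.1) in our range. Since $T_Y$ pulls back to $T_X\oplus\mathcal O^2$, we again obtain $B\otimes B'$, now with
$$B'=\Lambda H^1(S,\mathcal O_S)\otimes\operatorname{Sym}\big(U[1]\oplus U^{\oplus4}\oplus U[-1]\big).$$

Choose $GL(U)$-stable spaces of minimal generators for $B$ and $B'$. Together they minimally generate the free algebra $B\otimes B'$, and so they generate it freely. Hence $B$ is free, and its generators are found by subtracting those of $B'$. They are the spaces $\mathcal G^q$ of Definition 1.2, together with $C_2(U)=\Lambda^2U$ in degree zero.

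Finally, $B$ is the algebra of $G$-equivariant polynomial maps $\operatorname{Hom}(U,V)\to A$. Evaluation at the inclusion $U\subset V$ is an equivariant homomorphism $B\to A_+$. By (R3) it is onto, and its kernel is generated by $\Lambda^2U$. $\square$

**Theorem 4.2** Let $X$ be a $2n$-dimensional hyper-Kähler manifold of $K3^{[n]}$ type or of generalized Kummer type, and let $n\ge8q+5$. Then for every partition $\lambda$ with at most $n$ rows,
$$\dim H^q(X,E_\lambda)=\dim H^{2n-q}(X,E_\lambda)=d^q_\lambda .$$
In particular both groups vanish if $|\lambda|>3q$.

**Proof:** The first equality is Serre duality. By (V2) we may take $X$ as in Proposition 4.1. We check the hypotheses of Theorem 2.2.

In (a), degree plus weight is at most $2q+(6q+4)<n$. So the dimension of $H^{2q}(X,E_\nu)$ is $d^{2q}_\nu$, which is zero by Lemma 1.1(1).

The equations in (b) have degree $2q+1$ and weight at most $6q+3$. The sum is again less than $n$, so they can be read in $\mathcal P(U)$. The restriction of $\alpha$ to $\operatorname{Sym}^3U$ is an equivariant injection into $A_+^1$, and $k+2<n$. Thus (b) is Lemma 1.1(2).

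Theorem 2.2 now gives $H^q(X,E_\lambda)=0$ for $|\lambda|>3q$, where $d^q_\lambda=0$ as well. If $|\lambda|\le3q$, then $q+|\lambda|<n$ and Proposition 4.1 applies directly. $\square$

**Corollary 4.2.1** Let $X$ be of $K3^{[n]}$ type. For $n\ge13$, the only non-zero $H^1(X,E_\lambda)$ are those with $\lambda=(1),(3),(1^3)$, of dimensions $21,1,1$. For $n\ge21$, the non-zero $H^2(X,E_\lambda)$ are those in the table

| $\lambda$ | $\emptyset$ | $(2)$ | $(1^2)$ | $(4)$ | $(3,1)$ | $(2,2)$ | $(2,1^2)$ | $(1^4)$ |
|---|---|---|---|---|---|---|---|---|
| dimension | 1 | 210 | 253 | 21 | 22 | 1 | 21 | 22 |

and six of dimension one, for $\lambda=(5,1),\ (4,1^2),\ (3,3),\ (3,1^3),\ (2^2,1^2),\ (1^6)$.

**Proof:** Expand $\mathcal P^1=U^{\oplus21}\oplus C_3$ and $\mathcal P^2=\mathbb C\oplus C_2^{\oplus22}\oplus C_4\oplus\Lambda^2\mathcal P^1$ in Schur functors. $\square$

**Remark 4.1** The partitions with one column give the Hodge numbers. For example $h^{2,2}=1+253$, in agreement with [GS].

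**Remark 4.2** The bound $3q$ is attained, since $\alpha(e_1^3)\cdots\alpha(e_q^3)\ne0$. The range in $n$ is optimal up to the constant. By [GS], $h^{q,q}(S^{[n]})$ is strictly smaller than its limiting value when $n<2q$, so the formula of the theorem fails for $n/2<q\le n$.

## 5. Rozansky–Witten Hilbert Spaces

Write $\mathcal H^q_g(X)$ for the part of $\mathcal H_g(X)$ in cohomological degree $q$. As in [T], let $R(\mu_1,\dots,\mu_g)$ be the irreducible representation of $Sp(g)$ with highest weight $\mu_1\ge\dots\ge\mu_g\ge0$. If $\lambda$ has at most $g$ columns, of lengths $\lambda'_1\ge\dots\ge\lambda'_g$, put
$$R_\lambda=R(n-\lambda'_g,\dots,n-\lambda'_1).$$
Skew Howe duality, in the form [T, Theorem 2.4], states that $\Lambda(V\otimes\mathbb C^g)=\bigoplus_\lambda V_\lambda\otimes R_\lambda$. Hence
$$\mathcal H_g^q(X)=\bigoplus_{\lambda_1\le g}H^q(X,E_\lambda)\otimes R_\lambda. \tag{5.1}$$

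**Theorem 5.1** Let $X$ be of $K3^{[n]}$ or generalized Kummer type and of dimension $2n$, with $n\ge8q+5$. For every genus $g$, as representations of $Sp(g)$,
$$\mathcal H_g^q(X)\cong\mathcal H_g^{2n-q}(X)\cong\bigoplus_{|\lambda|\le3q,\;\lambda_1\le g}R_\lambda^{\oplus d^q_\lambda}.$$
All pluri-Hodge numbers in these degrees are given by
$$\sum_{p_1,\dots,p_g}h^q(X,\Omega^{p_1}_X\otimes\dots\otimes\Omega_X^{p_g})\,y_1^{p_1}\cdots y_g^{p_g}=(y_1\cdots y_g)^n\sum_{\lambda_1\le g}d^q_\lambda\operatorname{ch}R_\lambda(y_1,\dots,y_g).$$

**Proof:** Insert Theorem 4.2 in (5.1). The second formula follows on taking characters, because the summand with indices $p_1,\dots,p_g$ is the weight space of $Sp(g)$ of weight $(p_1-n,\dots,p_g-n)$. $\square$

**Corollary 5.1.1** If $X$ is of $K3^{[n]}$ type and $n\ge8q+5$, then $H^q(X,\Omega_X^{p_1}\otimes\dots\otimes\Omega_X^{p_g})=0$ whenever $q+p_1+\dots+p_g$ is odd.

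**Proof:** The size of each constituent of the bundle has the parity of $\sum p_i$. Apply Theorem 4.2 and Lemma 1.1(1). $\square$

**Remark 5.1** By [T, Proposition 7.3], the weight system on uni-trivalent graphs never reaches the groups of odd total degree. On a K3 surface infinitely many of them are non-zero. In the range of the corollary they are all absent.

**Remark 5.2** For $X$ of $K3^{[n]}$ type, $n\ge13$ and $g\ge3$, the theorem reads
$$\mathcal H^1_g(X)=R(n,\dots,n,n-1)^{\oplus21}\oplus R(n,\dots,n,n-3)\oplus R(n,\dots,n,n-1,n-1,n-1).$$
The last summand is generated by the Atiyah class, that is, by the graph with one trivalent vertex. For an arbitrary $X$ with $n\ge2$, Theorem 2.3 and (5.1) show that the number of irreducible summands of $\mathcal H^1_g(X)$ is bounded independently of the genus.

**Remark 5.3** These results suggest that, for every compact irreducible hyper-Kähler manifold and every $q\ne n$, only finitely many $E_\lambda$ have non-zero $H^q$. For $0<q<n$ this has been proved here when $q=1$, and for the two infinite series when $n\ge8q+5$. The other cases are left open.
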